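# Rényi conditional mutual information beyond order one

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantum Rényi conditional mutual informations that are additive and monotone under channels on both correlated systems have recently been found, but only for orders $\alpha\le1$. We construct one for every order $1<\alpha\le2$, as an infimum over local filters of a sum of two sandwiched conditional entropies. It is symmetric, self-dual, faithful and nondecreasing in $\alpha$, and it tends to the von Neumann quantity as $\alpha\downarrow1$. On classical states it is the Rényi divergence from the set of Markov chains. It bounds the measured Rényi divergence of recovery of order $2-1/\alpha$, and this order is optimal. A second family, defined by complex interpolation, keeps data processing, additivity, symmetry and duality, and reduces exactly to the doubly minimized sandwiched Rényi mutual information.

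## I. Introduction

### A. A short history of Rényi conditional mutual information

The conditional quantum mutual information (CQMI), $I(A:B|C)=H(B|C)-H(B|AC)$, is non-negative (Lieb and Ruskai, 1973) and vanishes exactly on quantum Markov chains (Hayden *et al.*, 2004). It also controls how well $B$ can be recovered from $C$ (Fawzi and Renner, 2015; Brandão *et al.*, 2015). A Rényi version is needed to describe rare events. Classically one can minimize a Rényi divergence over Markov chains (Tomamichel and Hayashi, 2018). The quantum case is harder, because the marginals on $AC$ and $BC$ need not commute.

Berta *et al.* (2015) proposed Petz and sandwiched candidates, and proved data processing on one of the systems $A$ and $B$. Rubboli *et al.* (2026a) obtained data processing on both for a log-Euclidean family with $\alpha<1$. The review by Rubboli *et al.* (2026b) then posed the problem of finding a Petz or sandwiched version with data processing, additivity, duality, recovery bounds and operational meaning. George *et al.* (2026) have since constructed a family with these properties for $1/2\le\alpha\le1$. It gives the strong converse exponent of an assisted form of state redistribution.

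These results stop at order one. To our knowledge, no quantum extension of a classical Rényi conditional mutual information of order $\alpha>1$ was known to be additive and monotone on both systems. Orders above one are those that control exponentially small errors.

### B. Approach and structure of this paper

We define two families, $I_\alpha$ and $\widetilde I_\alpha$, for $1<\alpha\le2$. Section II states their properties, and Table I compares them with earlier work. Section III constructs $I_\alpha$, Section IV proves its recovery bound, and Section V treats $\widetilde I_\alpha$.

| Family | Data processing on $A$ and $B$ | Additive | Self-dual | Symmetric | Monotone in $\alpha$ | Order of recovery bound |
|---|---|---|---|---|---|---|
| Rubboli *et al.* (2026a) | $(0,1]$ | ✓ | – | ✓ | ✓ | $\alpha\le1$ |
| George *et al.* (2026) | $[1/2,1]$ | ✓ | ✓ | × | ✓ | $1/2$ |
| $I_\alpha$ | $(1,2]$ | ✓ | ✓ | ✓ | ✓ | $2-1/\alpha>1$ |
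| $\widetilde I_\alpha$ | $(1,2]$ | ✓ | ✓ | ✓ | – | – |

**Table I. Rényi conditional mutual informations.** A dash means that the property has not been established.

Several of our tools have precedents. Optimizing over local filters and certifying the optimum by marginals follows Kempf and Ness (1979). The same idea underlies the quantum functionals of Christandl *et al.* (2023); see also Doğan *et al.* (2026). Our second construction is close in spirit to the operator geometric means that Vrana (2023) used for crossing bipartitions. George *et al.* (2026) also use complex interpolation, between different norms.

### C. Scope

All systems are finite dimensional, and orders above two are not treated. Neither family is shown to have every desirable property. For trivial $C$, $I_\alpha$ can exceed the sandwiched mutual information. For $\widetilde I_\alpha$, we prove neither monotonicity in $\alpha$ nor a recovery bound. Our result on state redistribution is an achievability bound only.

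### D. Preliminaries and notation

Logarithms are natural, and operator powers are taken on supports. For a possibly unnormalized vector $\phi$, we write $\phi_S$ for its marginal on $S$, and set
$$\|\phi\|_{m,S}=\big(\operatorname{Tr}\phi_S^{m/2}\big)^{1/m}.$$
This is the Schatten $m$-norm of $\phi$, viewed as a matrix across the cut between $S$ and its complement. Throughout,
$$s=\frac{\alpha-1}{\alpha}\in\Big(0,\frac12\Big],\qquad \frac1p=\frac12+s,\qquad \frac1q=\frac12-s,\qquad \beta=\frac p2,\qquad \gamma=\frac q2 .$$

**Conditional entropies as norms.** For a subsystem $S$ disjoint from $B$, define
$$N_S(\phi)=\max_{\sigma_S}\|\sigma_S^{s}\phi\|_{p,BS}=\|\phi\|\exp\!\big(s\widetilde H^\uparrow_\beta(B|S)_{\phi/\|\phi\|}\big).\tag{1}$$
The maximum is over states, and $\widetilde H^\uparrow_\beta$ is the optimized sandwiched conditional entropy. We write $N_S^s$ to display $s$, with $N_S^0$ the Euclidean norm. The entropy is nonincreasing in its order and tends to $H(B|S)$ at order one. Its other standard properties (Tomamichel, 2016) read as follows.

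- **(N1)** $N_S$ is a norm that is invariant under isometries on single subsystems. Contractions on single subsystems therefore cannot increase it, since after embedding they are convex combinations of unitaries.
- **(N2)** $N_S$ is multiplicative under tensor products.
- **(N3)** $N_{SE}\le N_S$.
- **(N4)** If $S'$ is the complement of $BS$, then $N_S(\phi)=\inf_{\sigma_{S'}>0}\|\sigma_{S'}^{-s}\phi\|_{q,BS'}$.
- **(N5)** $N_{SX}\big(\sum_x\phi_x\otimes|xx\rangle_{XX'}\big)^2=\sum_xN_S(\phi_x)^2$.

**The three-lines inequality.** Call a function *admissible* if it is bounded and continuous on $0\le\operatorname{Re}z\le1$ and analytic inside. For an admissible matrix function $F$ and $1/m=(1-\theta)/m_0+\theta/m_1$, one has (Beigi, 2013b)
$$\|F(\theta)\|_m\le\sup_t\|F(it)\|_{m_0}^{1-\theta}\,\sup_t\|F(1+it)\|_{m_1}^{\theta}.\tag{2}$$

**Universal states.** On $n$ copies of a system $S$ there is a faithful permutation-invariant state $\omega_S$ with two properties (Hayashi and Tomamichel, 2016). It commutes with all permutation-invariant operators, and $\tau\le\kappa\,\omega_S$ for all permutation-invariant states $\tau$. Here $\kappa$ is polynomial in $n$, and we use one $\kappa$ for all systems involved.

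## II. Requirements on conditional mutual informations

We consider the following properties of a functional $\mathbb I$ of tripartite states.

**Property 1 (Invariance and continuity).** $\mathbb I$ is invariant under local isometries and continuous in the state.

**Property 2 (Data processing).** $\mathbb I$ does not increase under channels on $A$ or on $B$. Moreover, $\mathbb I(A:B|CE)\le\mathbb I(AE:B|C)$.

**Property 3 (Symmetry and duality).** For pure states on $ABCD$,
$$\mathbb I(A:B|C)=\mathbb I(B:A|C)=\mathbb I(A:B|D).$$

**Property 4 (Additivity).** $\mathbb I$ is additive under tensor products.

**Property 5 (Classical systems).** For $\rho=\sum_x\lambda_x\,\rho^x_{ABC}\otimes|x\rangle\langle x|_X$,
$$e^{s\,\mathbb I(A:B|CX)_\rho}=\sum_x\lambda_x\,e^{s\,\mathbb I(A:B|C)_{\rho^x}}.\tag{3}$$
For fully classical $\rho$, $\mathbb I(A:B|C)=\min_\tau D_\alpha(\rho\|\tau)$, where $\tau$ ranges over classical Markov chains $A-C-B$.

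**Property 6 (Faithfulness).** $\mathbb I\ge0$, with equality exactly on quantum Markov chains.

**Theorem 1.** *For $1<\alpha\le2$, the quantity $I_\alpha$ defined in Eq. (7) has Properties 1–6. It is nondecreasing in $\alpha$, and*
$$I(A:B|C)\le I_\alpha(A:B|C)\le\widetilde H^\uparrow_\beta(B|C)-\widetilde H^\uparrow_\gamma(B|AC).\tag{4}$$
*In particular, it converges to the CQMI as $\alpha\downarrow1$.*

Let $D^{\mathbb M}_\nu$ denote the measured Rényi divergence of order $\nu$.

**Theorem 2.** *For every state $\rho_{ABC}$ and $1<\alpha\le2$ there is a channel $\mathcal R_{C\to BC}$ with*
$$D^{\mathbb M}_{2-1/\alpha}\big(\rho_{ABC}\,\big\|\,\mathcal R(\rho_{AC})\big)\le I_\alpha(A:B|C)_\rho.\tag{5}$$
*For each $\alpha$, this fails in general if $2-1/\alpha$ is replaced by a larger order.*

As $\alpha\downarrow1$, Eq. (5) gives the measured relative entropy bound of Brandão *et al.* (2015).

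**Theorem 3.** *For $1<\alpha\le2$, the quantity $\widetilde I_\alpha$ defined in Eq. (17) has Properties 1–5 and obeys $0\le\widetilde I_\alpha\le I_\alpha$. It has Property 6 for $\alpha<2$, and it converges to the CQMI as $\alpha\downarrow1$. For trivial $C$ it equals*
$$\widetilde I^{\downarrow\downarrow}_\alpha(A:B)=\inf_{\sigma_A,\tau_B}\widetilde D_\alpha(\rho_{AB}\|\sigma_A\otimes\tau_B).\tag{6}$$

## III. Filtered conditional mutual information

### A. Definition and first properties

Let $\psi_{ABCD}$ purify $\rho_{ABC}$, so that $I(A:B|C)=H(B|C)+H(B|D)$. If both terms are replaced by Rényi entropies, the sum need not vanish even for trivial $A$. The two terms can be dominated by different atypical parts of $\psi$. We compensate by reweighting $\psi$ in opposite ways in the two terms.

A *filter* is an invertible operator $g=g_C\otimes g_D$. We write $g^{-\dagger}=(g^\dagger)^{-1}$.

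**Definition (Filtered conditional mutual information).**
$$I_\alpha(A:B|C)_\rho=\frac1s\log Q_s(\psi),\qquad Q_s(\psi)=\inf_g\;N_C(g\psi)\,N_D(g^{-\dagger}\psi).\tag{7}$$

By polar decomposition and (N1), it suffices to take $g=e^h$. Here and below, $h=h_C+h_D$ denotes a sum of Hermitian operators on $C$ and on $D$.

*Invariance.* Isometries on $A$ and $B$ are covered by (N1). Let $V=V_C\otimes V_D$ be an isometry. Extending each factor of a filter by the identity shows that $Q_s(V\psi)\le Q_s(\psi)$.

Conversely, for a filter $g'$ on the larger spaces, write $g'V=Wg$ with $W$ a product isometry and $g$ a positive filter. Then $W^\dagger g'^{-\dagger}V=g^{-1}$. Hence (N1) gives $N_C(g'V\psi)=N_C(g\psi)$ and $N_D(g'^{-\dagger}V\psi)\ge N_D(g^{-1}\psi)$. This proves invariance, so Eq. (7) does not depend on the purification. Continuity is proved in the Appendix and is not used elsewhere.

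*Duality.* Exchanging $C$ and $D$ amounts to the substitution $g\mapsto g^{-\dagger}$.

*Data processing on $A$.* Let $A=A'E$, and regard $E$ as part of $D$. Then $N_C$ is unchanged and $N_D$ cannot increase, by (N3). Every filter remains a filter. Thus $I_\alpha(A':B|C)\le I_\alpha(A'E:B|C)$, and Stinespring dilation extends this to all channels on $A$. Regarding $E$ as part of $C$ gives the last assertion of Property 2. Data processing on $B$ will follow from symmetry.

### B. Dependence on the order

**Lemma 1.** *Let $\phi\neq0$, and let $s(t)\in[0,1/2]$ be affine on an interval. Then $t\mapsto\log N_C^{s(t)}(e^{th}\phi)$ is convex there. The same holds for $N_D$.*

*Proof.* Fix a faithful state $\sigma_C$ and points $t_0<t_1$ of the interval. Consider $z\mapsto\sigma_C^{s(z)}e^{zh}\phi$ on the strip $t_0\le\operatorname{Re}z\le t_1$. At $z=t_j+iy$, its Schatten norm of index $p(t_j)$ is at most
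$$N_C^{s(t_j)}(e^{iyh}e^{t_jh}\phi)=N_C^{s(t_j)}(e^{t_jh}\phi),$$
because $e^{iyh}$ is a product of local unitaries. Since $1/p(t)=1/2+s(t)$ is affine, Eq. (2) applies. Taking the supremum over $\sigma_C$ proves the claim. ∎

Choose $s(t)=ts$. For $0<t<1$, the lemma gives
$$N_C^{ts}(e^{th}\psi)\le N_C^s(e^h\psi)^t,\qquad N_D^{ts}(e^{-th}\psi)\le N_D^s(e^{-h}\psi)^t.\tag{8}$$
Hence $Q_{ts}\le Q_s^t$, which says that $I_\alpha$ is nondecreasing in $\alpha$.

Let $\psi_t$ be the normalization of $e^{th}\psi$. Equations (1) and (8) imply
$$\log N_C^s(e^h\psi)\ge\frac1t\log\|e^{th}\psi\|+sH(B|C)_{\psi_t}\;\xrightarrow{\,t\downarrow0\,}\;\langle\psi|h|\psi\rangle+sH(B|C)_\psi .$$
Adding the corresponding bound for $N_D^s(e^{-h}\psi)$ cancels $\langle\psi|h|\psi\rangle$. This proves the lower bound in Eq. (4). The upper bound follows from the choice $g=1$ and entropic duality.

### C. Balanced pairs

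Symmetry and additivity are not visible in Eq. (7). Both follow from a description of the optimal filter.

The *tilt* of a nonzero vector $\xi$ across $S$ is the unit vector $\hat\xi\propto\xi_S^{(\beta-1)/2}\xi$. It is unchanged if $S$ is replaced by its complement, and
$$\hat\xi_S=\frac{\xi_S^\beta}{\operatorname{Tr}\xi_S^\beta},\qquad \xi=\|\xi\|_{p,S}\,\hat\xi_S^{\,s}\,\hat\xi .\tag{9}$$
The first part of the next lemma is the fixed-point condition of Hayashi and Tomamichel (2016). We include its short proof.

**Lemma 2.** *Let $s<1/2$ and $\phi_C>0$. The maximizer $\sigma$ in $N_C(\phi)$ is unique. It is the only faithful state for which the tilt $\hat\xi$ of $\xi=\sigma^s\phi$ across $BC$ satisfies $\hat\xi_C=\sigma$. Moreover,*
$$\frac{d}{dt}\Big|_{t=0}\log N_C(e^{th}\phi)=\langle\hat\xi|h|\hat\xi\rangle.\tag{10}$$
*The same holds with $C$ and $D$ exchanged.*

*Proof.* Put $K=\sigma^{2s}$ and $m=1/(2s)>1$. We maximize the concave, positively homogeneous function
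$$\Phi(K)=\operatorname{Tr}\big(\phi_{BC}^{1/2}K\phi_{BC}^{1/2}\big)^\beta$$
over $K\ge0$ with $\|K\|_m\le1$. Strict convexity of $\|\cdot\|_m$ gives uniqueness.

Suppose that the maximizer has a unit null vector $v$. Adding $\varepsilon|v\rangle\langle v|$ raises $\|K\|_m$ by $O(\varepsilon^m)$. It raises $\Phi$ by at least a positive constant times $\varepsilon$, because $\phi_C>0$ and $x^\beta$ has derivative bounded away from zero on bounded sets. Rescaling contradicts maximality, so $K>0$.

At any $K>0$, the gradient of $\Phi$ is $\beta K^{-1/2}\operatorname{Tr}_B[\xi_{BC}^\beta]K^{-1/2}$. By concavity, a normalized $K$ is optimal exactly when this is proportional to $K^{m-1}$. That condition is $\hat\xi_C=K^m=\sigma$.

Since $p>1$, the Schatten norm is continuously differentiable away from zero. If $L$ acts on one side of the cut, the derivative of $\log\|\cdot\|_{p,BC}$ at $\xi$ in the direction $L\xi$ is $\operatorname{Re}\langle\hat\xi|L|\hat\xi\rangle$. As the maximizer is unique, Danskin's theorem lets us differentiate with $\sigma$ fixed. The direction is then $(\sigma^sh_C\sigma^{-s}+h_D)\xi$, and $\hat\xi_C=\sigma$ gives Eq. (10). ∎

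**Definition (Balanced pair).** Two filters $(a,b)$ are *balanced* for $\psi$ if there are faithful states $\sigma_C,\sigma_D$ such that:

1. the tilt of $a\psi$ across $BC$ and the tilt of $b\psi$ across $BD$ both have marginals $\sigma_C$ and $\sigma_D$;
2. $ab^\dagger=\sigma_C^s\otimes\sigma_D^s$.

**Lemma 3.** *Let $s<1/2$. Every balanced pair satisfies*
$$Q_s(\psi)=\|a\psi\|_{p,BC}\,\|b\psi\|_{p,BD}.\tag{11}$$
*If $\psi_{CD}>0$, a balanced pair exists.*

*Proof.* Let $(a,b)$ be balanced. Filters and tilts preserve the ranks of the marginals on $C$ and $D$, so Lemma 2 applies. Set $g=\sigma_C^{-s}a$, so that $g^{-\dagger}=\sigma_D^{-s}b$. By Lemma 2, the objective in Eq. (7) at $g$ equals the right side of Eq. (11). For every $h$, the function
$$t\mapsto\log N_C(e^{th}g\psi)+\log N_D(e^{-th}g^{-\dagger}\psi)\tag{12}$$
is convex by Lemma 1, and its derivative at zero vanishes by Eq. (10). Every filter has the form $ue^hg$ with $u$ a product unitary. Therefore $g$ is a global minimizer.

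Now let $\psi_{CD}>0$. The objective is invariant under rescaling $g$, and is at least a positive constant times $\|g\|\,\|g^{-1}\|$. It therefore has a minimizer $g$. Let $\sigma_C$ and $\sigma_D$ attain $N_C(g\psi)$ and $N_D(g^{-\dagger}\psi)$, and put $a=\sigma_C^sg$ and $b=\sigma_D^sg^{-\dagger}$. The derivative of Eq. (12) vanishes at zero for all $h$, so the two tilts have equal marginals on $C$ and on $D$. By Lemma 2 these marginals are $\sigma_C$ and $\sigma_D$. ∎

### D. Symmetry, additivity and classical conditioning

It suffices to prove these three identities when balanced pairs exist, for two reasons.

First, $N_S^s/N_S^{1/2}\to1$ uniformly as $s\uparrow1/2$, by compactness of the unit sphere. Thus $Q_s\to Q_{1/2}$.

Second, enlarge $A$ by an orthogonal summand. Choose a vector $\Gamma$ supported on that summand with $\Gamma_{CD}=1$. Then $\psi+\varepsilon\Gamma$ has a faithful marginal on $CD$, and a projection on $A$ maps it to $\psi$. By (N1), $Q_s(\psi+\varepsilon\Gamma)\ge Q_s(\psi)$. As an infimum of continuous functions, $Q_s$ is upper semicontinuous, so $Q_s(\psi+\varepsilon\Gamma)\to Q_s(\psi)$. The same argument applies to the functional with $A$ and $B$ exchanged. It also applies to tensor products and classically labelled sums of these vectors.

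*Symmetry.* Exchanging $A$ and $B$ exchanges the cuts $BC:AD$ and $BD:AC$. If $(a,b)$ is balanced, then $(b,a)$ is balanced for the exchanged problem, because $ab^\dagger$ is Hermitian. Equation (11) gives the same value for both. This completes Properties 2 and 3.

*Additivity.* Tilts and Schatten norms factorize over tensor products. The tensor product of two balanced pairs is therefore balanced, and Eq. (11) gives Property 4.

*Classical conditioning.* Assume that all $\lambda_x>0$. Purify the state in Eq. (3) as $\sum_x\sqrt{\lambda_x}\,\psi^x\otimes|xx\rangle_{XX'}$, with $X'$ joined to $D$. Put
$$Q_x=Q_s(\psi^x),\qquad Z=\sum_x\lambda_xQ_x,\qquad r_x=\lambda_xQ_x/Z.$$
Choose balanced pairs $(a^x,b^x)$, scaled so that both norms in Eq. (11) equal $\sqrt{Q_x}$. Distribute scalars between the tensor factors so that $a^x_Sb^{x\dagger}_S=(\sigma_S^x)^s$ for $S=C,D$. Define
$$a=\Big(\bigoplus_xr_x^{s/2}a^x_C\Big)\otimes\Big(\bigoplus_xr_x^{s/2}a^x_D\Big),$$
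and define $b$ in the same way. After either filter, block $x$ has Schatten $p$-norm $r_x^s\sqrt{\lambda_xQ_x}=\sqrt Z\,r_x^{1/p}$. Both tilts thus have marginals $\bigoplus_xr_x\sigma_S^x$, and $(a,b)$ is balanced. Equation (11) gives $Q_s=Z$, which is Eq. (3).

*Faithfulness.* By Eq. (4), $I_\alpha\ge0$, and $I_\alpha=0$ forces a Markov chain. Conversely, up to an isometry on $C$, every Markov chain has the form (Hayden *et al.*, 2004)
$$\sum_x\lambda_x\,\rho^x_{AC_L}\otimes\rho^x_{C_RB}\otimes|x\rangle\langle x| .$$
Equation (3), additivity and symmetry reduce the claim to trivial $B$. There the upper bound in Eq. (4) is zero.

### E. Trivial conditioning system

For trivial $C$, Hölder's inequality and (N4) give
$$N_C(\phi)=\inf_{\tau_B>0}\|\tau_B^{-s}\phi\|,\qquad N_D(\phi)=\inf_{\sigma_A>0}\|\sigma_A^{-s}\phi\|_{q,AB}.\tag{13}$$
Take a minimal purification. View $\tau_B^{-s}g\psi$ and $\sigma_A^{-s}g^{-\dagger}\psi$ as matrices $L$ and $R$ with columns indexed by $D$. Then $LR^\dagger=\tau_B^{-s}\rho_{AB}\sigma_A^{-s}$, and varying $g$ yields every factorization of this matrix with minimal inner dimension. Since $1/2+1/q=1/\alpha$, Hölder's inequality and the singular value decomposition give
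$$I_\alpha(A:B)=\frac1s\log\inf_{\sigma_A,\tau_B}\big\|\tau_B^{-s}\rho_{AB}\,\sigma_A^{-s}\big\|_\alpha.\tag{14}$$
At $\alpha=2$, this matrix has the form used by Beigi (2013a) for maximal correlation.

The matrix in Eq. (14) is similar to $(\sigma\otimes\tau)^{-s/2}\rho\,(\sigma\otimes\tau)^{-s/2}$. Weyl's inequality between eigenvalues and singular values therefore gives $I_\alpha\ge\widetilde I^{\downarrow\downarrow}_\alpha$. For classical $\rho$, the infimum in Eq. (6) may be restricted to diagonal states by data processing, and equality follows.

For a classical tripartite state, apply this to each value $c$ of $C$, and call the result $I_c$. Then
$$\min_{\tau\text{ Markov}}e^{sD_\alpha(\rho\|\tau)}=\min_{\tau_C}\Big(\sum_c\tau_c^{1-\alpha}\big(\rho_ce^{sI_c}\big)^\alpha\Big)^{1/\alpha}=\sum_c\rho_ce^{sI_c}.$$
Comparison with Eq. (3) gives Property 5. Together with the Appendix, this proves Theorem 1.

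**Example.** Let $\rho_{AB}$ be the uniform mixture of the vectors $(|0i\rangle+|i0\rangle)/\sqrt2$ for $i=1,\dots,d$. By $U(d)$ symmetry, both tilts of its minimal purification are maximally mixed on $D$. Thus $(1,d^{-s})$ is balanced, and
$$I_\alpha(A:B)=2H_\beta(A)-\log d\ge\log d-s^{-1}\log2 .$$
On the other hand, $\rho_{AB}\le4\rho_A\otimes\rho_B$. Hence $I_\alpha$ can exceed $\widetilde I_\alpha^{\downarrow\downarrow}$ by an arbitrary amount, which motivates Section V.

> **Application 1: Rényi squashed entanglement.** Seshadreesan *et al.* (2015) studied a Rényi squashed entanglement, taking data processing on both systems as a conjecture. Our family needs no such assumption. Set $E_\alpha(\rho_{AB})=\frac12\inf I_\alpha(A:B|E)$, with the infimum over finite-dimensional extensions.
>
> By Property 2, applying a local instrument and moving its outcome into $E$ cannot increase $I_\alpha$. By Eq. (3), giving copies of that outcome to both parties changes nothing. Thus $E_\alpha$ is monotone under finite-round local operations and classical communication. By Theorem 1, it decreases to the squashed entanglement as $\alpha\downarrow1$.

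## IV. Recovery above order one

### A. A truncation lemma

The factorization in the next lemma is the one that defines the causal norm of George *et al.* (2026). A related contraction appears in the proof of strong subadditivity by Lin *et al.* (2023).

**Lemma 4.** *Fix a positive filter $g$. Put $L=N_C(g\psi)N_D(g^{-1}\psi)$ and $\Psi=\psi^{\otimes n}$. For every $\varepsilon>0$ there is a contraction $T$ on $(BCD)^n$ with*
$$\operatorname{Re}\langle\Psi|T|\Psi\rangle\ge1-\varepsilon,\qquad T=\sqrt\mu\sum_jU_j\otimes V_j,\qquad\mu=c_n(L^n/\varepsilon)^{1/s}.$$
*Here $U_j:C^n\to(BC)^n$ and $V_j:(BD)^n\to D^n$ satisfy $\sum_jU_j^\dagger U_j\le1$ and $\sum_jV_jV_j^\dagger\le1$. The factor $c_n$ is independent of $\varepsilon$ and polynomially bounded in $n$.*

*Proof.* Define the positive operators $X=\omega_{BC}^{-1}\omega_C$ and $Y=\omega_{BD}^{-1}\omega_D$. Universality gives $\operatorname{Tr}_{B^n}X^{-1}\le\kappa$ and $\operatorname{Tr}_{B^n}Y^{-1}\le\kappa$.

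Apply Eq. (9) to $\xi=\omega_C^s\phi^{\otimes n}$. Its tilt has a permutation-invariant marginal on $(BC)^n$, so (N2) gives
$$\|X^s\phi^{\otimes n}\|\le\kappa^s\|\xi\|_{p,(BC)^n}\le\kappa^sN_C(\phi)^n .$$
The same bound holds for $Y$ and $N_D$.

Let $\Pi_k=\Pi_k^C\otimes\Pi_k^D$, for $k=1,\dots,K$, be the products of spectral projectors of $g_C^{\otimes n}$ and $g_D^{\otimes n}$. Write $g^{\otimes n}\Pi_k=g_k\Pi_k$. The number $K$ is polynomially bounded, and each $\Pi_k$ commutes with $X$ and $Y$. Thus $\Psi_k=\Pi_k\Psi$ satisfies
$$\|X^s\Psi_k\|\le a_k:=\kappa^sg_k^{-1}N_C(g\psi)^n,\qquad\|Y^s\Psi_k\|\le b_k:=\kappa^sg_kN_D(g^{-1}\psi)^n .$$

Set $\eta=\varepsilon/(3K)$, $x_k=(a_k^2/\eta)^{1/(2s)}$ and $y_k=(b_k^2/\eta)^{1/(2s)}$. Let $P_k$ and $R_k$ be the spectral projectors $\{X\le x_k\}$ and $\{Y\le y_k\}$. By Markov's inequality, $\|P_k^\perp\Psi_k\|^2\le\eta$ and $\|R_k^\perp\Psi_k\|^2\le\eta$.

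The block-diagonal operator $T=\sum_kP_kR_k\Pi_k$ is a contraction. From $1-P_kR_k=P_k^\perp+R_k^\perp-P_k^\perp R_k^\perp$ we obtain $1-\operatorname{Re}\langle\Psi|T|\Psi\rangle\le3K\eta=\varepsilon$.

Finally, for an orthonormal basis $|e\rangle$ of $B^n$, put
$$U_{k,e}=\frac{P_k|e\rangle\,\Pi^C_k}{\sqrt{K\kappa x_k}},\qquad V_{k,e}=\frac{\langle e|R_k\Pi_k^D}{\sqrt{K\kappa y_k}} .$$
Since $P_k\le x_kX^{-1}$, we have $\operatorname{Tr}_{B^n}P_k\le\kappa x_k$. Likewise $\operatorname{Tr}_{B^n}R_k\le\kappa y_k$. These bounds give the two normalization conditions. The factorization holds with
$$\mu=K^2\kappa^2x_ky_k=K^2\kappa^4(3KL^n/\varepsilon)^{1/s},$$
which does not depend on $k$. ∎

Equivalently, $T=\sqrt\mu\,VU$ for the contractions $U=\sum_jU_j\otimes|j\rangle$ and $V=\sum_jV_j\otimes\langle j|$. The map $V$ does not act on the output systems $(ABC)^n$. Completing the $U_j$ to the Kraus operators of a channel $\mathcal R_n$ therefore gives
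$$(T\Psi)_{(ABC)^n}\le\mu\,\mathcal R_n(\rho_{AC}^{\otimes n}).\tag{15}$$

### B. Proof of Theorem 2

For $W\ge0$ on $ABC$, let $v(W)=\max_{\mathcal R}\operatorname{Tr}[W\mathcal R(\rho_{AC})]$. Define $v_n$ in the same way on $n$ copies. In terms of Choi operators,
$$v(W)=\max\{\operatorname{Tr}[JW']:J\ge0,\ \operatorname{Tr}_{BC}J=1\},$$
where $W'\ge0$ depends on $W$ and $\rho_{AC}$ and factorizes over tensor products. This is the semidefinite program for the conditional min-entropy, which is multiplicative (König *et al.*, 2009). Hence $v_n(W^{\otimes n})=v(W)^n$.

Let $E$ be a projector on $(ABC)^n$ with $\delta=\operatorname{Tr}[E\rho^{\otimes n}]>0$. Apply Lemma 4 with $\varepsilon=\delta/8$. Since $T$ is a contraction, $\|\Psi-T\Psi\|^2\le2\varepsilon=\delta/4$. Equation (15) now gives $\delta/4\le\|ET\Psi\|^2\le\mu\,v_n(E)$. With $\theta=s/(1+s)$, this rearranges to
$$\operatorname{Tr}[E\rho^{\otimes n}]\le\operatorname{poly}(n)\,L^{n(1-\theta)}\,v_n(E)^\theta .$$

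For $W>0$, the spectral decomposition $W^{\otimes n}=\sum_wwE_w$ has polynomially many terms, and $w\,v_n(E_w)\le v(W)^n$. Therefore
$$\big(\operatorname{Tr}[\rho W^\theta]\big)^n=\sum_ww^\theta\operatorname{Tr}[E_w\rho^{\otimes n}]\le\operatorname{poly}(n)\,L^{n(1-\theta)}v(W)^{n\theta}.$$
Take $n$th roots, let $n\to\infty$, and take the infimum over $g$. This yields
$$\operatorname{Tr}[\rho W^\theta]\le Q_s^{1-\theta}v(W)^\theta\le(1-\theta)Q_s+\theta\,v(W).\tag{16}$$

The variational formula of Berta *et al.* (2017) states that
$$e^{sD^{\mathbb M}_{1+s}(\rho\|\sigma)}=\sup_{W>0}\big\{(1+s)\operatorname{Tr}[\rho W^\theta]-s\operatorname{Tr}[\sigma W]\big\}.$$
For $\sigma=\mathcal R(\rho_{AC})$, the objective is concave in $W$ and affine in $\mathcal R$. The channels form a compact convex set. By Sion's minimax theorem and Eq. (16), the minimum over $\mathcal R$ is at most $Q_s$. Since $1+s=2-1/\alpha$, this proves Eq. (5).

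To see that the order is optimal, take $C$ trivial. Let $A=B$ be a classical variable with a nonuniform distribution $\lambda$ of full support. Then, for $\nu>1$,
$$\min_{\tau_B}D_\nu^{\mathbb M}(\rho_{AB}\|\rho_A\otimes\tau_B)=\min_\tau\frac1{\nu-1}\log\sum_x\lambda_x\tau_x^{1-\nu}=H_{1/\nu}(\lambda).$$
Choosing $\sigma=\tau\propto\lambda^{1/(1+s)}$ in Eq. (14) gives $I_\alpha\le H_{1/(1+s)}(\lambda)$. Thus Eq. (5) is an equality here, and it fails at every order $\nu>1+s$. ∎

> **Application 2: An error exponent for state redistribution.** Alice holds $(BD)^n$, Bob holds $C^n$, and Alice must transfer $B^n$ to Bob while preserving $\Psi$. Following George *et al.* (2026), we allow non-signalling assistance and free backward classical communication. By their Theorem 1.5, a channel $\Lambda$ can be implemented with a forward message of $M$ values exactly when $M\Omega-\Lambda$ is completely positive for some channel $\Omega$ that does not signal from Alice to Bob.
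>
> Take $\Lambda(\cdot)=T\cdot T^\dagger+\operatorname{Tr}[(1-T^\dagger T)\,\cdot\,]\,\varsigma$ for a fixed state $\varsigma$. Completing $U$ and $V$ to channels and composing them gives a channel $\Omega_0$ that does not signal from Alice to Bob. The first term of $\Lambda$ is dominated by $\mu\Omega_0$, and the second by the channel that always outputs $\varsigma$. Hence $M\ge\mu+1$ suffices, and the infidelity is at most $2\varepsilon$.
>
> At a forward rate of $r>0$ nats per copy, the optimal fidelity $F_n$ therefore satisfies
> $$\liminf_{n\to\infty}-\frac1n\log(1-F_n)\ge\sup_{1<\alpha\le2}\frac{\alpha-1}{\alpha}\big(r-I_\alpha(A:B|C)\big).$$
> The right side is positive whenever $r>I(A:B|C)$. This complements their strong converse exponent, which is positive below that rate.

## V. A sandwiched conditional mutual information

The filter $e^h$ corresponds to the analytic function $z\mapsto e^{(1-2z)h}\psi$. Allowing all analytic functions gives the second family.

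**Definition (Sandwiched conditional mutual information).**
$$\widetilde I_\alpha(A:B|C)=\frac1s\log\widetilde Q_s(\psi),\qquad\widetilde Q_s(\psi)=\inf_f\Big[\sup_tN_C(f(it))\Big]\Big[\sup_tN_D(f(1+it))\Big].\tag{17}$$
The infimum is over admissible vector functions with $f(1/2)=\psi$.

Multiplying $f$ by a scalar $e^{c(z-1/2)}$ makes the two suprema equal. Thus $\widetilde Q_s^{1/2}$ is the complex interpolation norm $[N_C,N_D]_{1/2}$. In finite dimensions, complex interpolation commutes isometrically with taking dual norms and with $\ell_2$-sums (Bergh and Löfström, 1976, Secs. 4.5 and 5.1). The rest of this section proves Theorem 3.

### A. Structural properties

*Invariance, duality and data processing on $A$.* Property 1 holds because $\widetilde Q_s^{1/2}$ is a norm, and because local isometries and their adjoints are contractions for both $N_C$ and $N_D$. Duality is the substitution $z\mapsto1-z$. Data processing on $A$, including the transfer of a subsystem to $C$, follows from (N3) as before.

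*Additivity.* Tensor products of admissible functions and (N2) show that $\widetilde Q_s$ is submultiplicative. By Eq. (1), the dual unit ball of $N_S$ is the convex hull of the vectors $\sigma_S^s\chi$ with $\|\chi\|_{q,BS}\le1$. Tensor products of such vectors have the same form. The dual norms are therefore submultiplicative, and so is their interpolation, which is the dual norm of $\widetilde Q_s^{1/2}$. Testing against a product of norming vectors shows that $\widetilde Q_s$ is supermultiplicative.

*Symmetry.* Let primes denote quantities with $A$ and $B$ exchanged. For a permutation-invariant vector $\Phi$, the maximizer in Eq. (1) may be chosen permutation invariant, because $\sigma\mapsto\|\sigma^s\Phi\|_p^p$ is concave. Consequently
$$N_D'(\Phi)\le\kappa^s\|\omega_D^s\Phi\|_{p,(BC)^n},\qquad N_C'(\Phi)\le\kappa^s\|\omega_C^s\Phi\|_{p,(BD)^n}.$$
Given an admissible $f$, put $F(z)=(\omega_C\otimes\omega_D^{-1})^{s(1-2z)}f(z)^{\otimes n}$. Then $F(1/2)=\psi^{\otimes n}$, and (N2) gives
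$$N'_D(F(it))\le\kappa^sN_C(f(it))^n,\qquad N'_C(F(1+it))\le\kappa^sN_D(f(1+it))^n .$$
By duality and additivity, $\widetilde Q_s'(\psi)^n\le\kappa^{2s}\widetilde Q_s(\psi)^n$. Letting $n\to\infty$ gives $\widetilde Q'_s\le\widetilde Q_s$, and exchanging $A$ and $B$ gives equality. Data processing on $B$ follows. Discarding $B$ makes both norms Euclidean, so $\widetilde I_\alpha\ge0$.

*Classical conditioning.* The projection onto the span of the vectors $|xx\rangle_{XX'}$ is an average of local unitaries. It is thus a contraction for both norms, and $f$ may be restricted to its range. There both norms are $\ell_2$-sums by (N5), which proves Eq. (3).

*The limit $\alpha\downarrow1$.* The choice $f(z)=e^{(1-2z)h}\psi$ gives $\widetilde I_\alpha\le I_\alpha$. For $S=C,D$, Hölder's inequality gives
$$|\langle\psi|\phi\rangle|\le e^{-s\widetilde H^\uparrow_\gamma(B|S)_\psi}N_S(\phi).$$
Applying Eq. (2) to $\langle\psi|f(z)\rangle$ yields $\widetilde I_\alpha\ge\widetilde H^\uparrow_\gamma(B|C)+\widetilde H^\uparrow_\gamma(B|D)$. Both bounds tend to the CQMI.

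### B. Reduction to the sandwiched mutual information

Let $C$ be trivial, so that Eq. (13) applies. For faithful states $\sigma_A,\tau_B$, put $\xi=(\sigma\otimes\tau)^{-s/2}\psi$. Then $\|\xi\|_{2\alpha,D}^2=e^{s\widetilde D_\alpha(\rho\|\sigma\otimes\tau)}$. The function
$$f(z)=\sigma_A^{sz}\,\tau_B^{s(1-z)}\,\xi_D^{(\alpha-1)(1/2-z)}\,\xi$$
satisfies $f(1/2)=\psi$. By Eq. (13),
$$N_C(f(it))\le\|\xi\|_{2\alpha,D}^\alpha,\qquad N_D(f(1+it))\le\|\xi\|_{2\alpha,D}^{2-\alpha}.$$
Hence $\widetilde I_\alpha\le\widetilde I_\alpha^{\downarrow\downarrow}$.

Conversely, for any admissible $f$ with $f(1/2)=\psi$, put $G(z)=\omega_A^{-sz}\omega_B^{-s(1-z)}f(z)^{\otimes n}$. Equation (13) and universality give
$$\|G(it)\|\le\kappa^sN_C(f(it))^n,\qquad\|G(1+it)\|_{q,D^n}\le\kappa^sN_D(f(1+it))^n .$$
Applying Eq. (2) at $z=1/2$ and optimizing over $f$, we find
$$\widetilde D_\alpha(\rho^{\otimes n}\|\omega_A\otimes\omega_B)\le n\widetilde I_\alpha+2\log\kappa .$$
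For $\alpha>1$, the quantity $\widetilde I^{\downarrow\downarrow}_\alpha$ is additive (Cheng and Gao, 2023; Burri, 2024). The left side is therefore at least $n\widetilde I^{\downarrow\downarrow}_\alpha$, and letting $n\to\infty$ gives $\widetilde I_\alpha=\widetilde I^{\downarrow\downarrow}_\alpha$. The rest of Property 5 follows as in Section III.E.

### C. Faithfulness

Since $0\le\widetilde I_\alpha\le I_\alpha$, the quantity vanishes on Markov chains. Conversely, let $s<1/2$ and $\widetilde Q_s(\psi)=1$. Restrict $C$ and $D$ to the supports of their marginals.

By Montel's theorem and weak-$*$ compactness of boundary values, there is a bounded analytic $f$ with $f(1/2)=\psi$ such that $N_C(f(it))\le1$ and $N_D(f(1+it))\le1$ for almost all $t$. Define
$$u(z)=\big\langle\psi\big|\big(\psi_C\otimes\psi_{AD}^{-1}\big)^{s(1-2z)}\big|f(z)\big\rangle .$$
Hölder's inequality and (N3) give, almost everywhere,
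$$|u(it)|\le\|\psi_{AD}^{-s}\psi\|_{q,BC}\,\|\psi_C^sf(it)\|_{p,BC}\le N_C(f(it))\le1,$$
$$|u(1+it)|\le\|\psi_C^{-s}\psi\|_{q,ABD}\,\|\psi_{AD}^sf(1+it)\|_{p,ABD}\le N_{AD}(f(1+it))\le1 .$$
In each line the first factor equals one. As $u(1/2)=1$, the maximum principle gives $u\equiv1$.

Because $1<p<\infty$, equality in the first Hölder inequality determines $f(it)$ uniquely. A bounded analytic function is determined by its values on one boundary line, so
$$f(z)=\big(\psi_C^{-1}\otimes\psi_{AD}\big)^{s(1-2z)}\psi .$$
The same argument with $C$ and $D$ exchanged gives $f(z)=(\psi_D^{-1}\otimes\psi_{AC})^{s(2z-1)}\psi$. Computing $\langle\psi|f'(1/2)\rangle$ from both expressions yields
$$H(AD)-H(C)=H(D)-H(AC).$$
This says that $I(A:B|C)=0$, and Theorem 3 is proved. ∎

## VI. Outlook and conclusions

Data processing on both systems, additivity, duality, faithfulness and monotonicity in the order can hold together above order one. Combining $I_\alpha$ with the family of George *et al.* (2026) gives a Rényi CQMI with these properties for all $1/2\le\alpha\le2$.

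Three questions remain. First, our method ends at $\alpha=2$, where the conditional entropies in Eq. (1) reach order $1/2$, so higher orders need a different idea. Second, we do not know whether one family can combine Theorem 1 with the exact sandwiched reduction of Theorem 3. Third, the exact error exponent of state redistribution is not determined here; Application 2 gives only a lower bound.

## Appendix: Continuity of the filtered quantity

Upper semicontinuity of $Q_s$ was noted in Section III.D. For lower semicontinuity, define $F(|\phi\rangle\langle\chi|)=N_C(\phi)N_D(\chi)$ on rank-one operators of trace one. This function is continuous and comparable to the operator norm. The value $Q_s(\psi)$ is its infimum over the orbit of $|\psi\rangle\langle\psi|$ under conjugation by filters.

We use two standard facts about actions of reductive groups (Wallach, 2017).

1. The orbit closure of any operator $Z$ contains exactly one closed orbit $O(Z)$. This orbit is determined by the values of the invariant polynomials at $Z$.
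2. By the Hilbert–Mumford theorem, there is a Hermitian $h=h_C+h_D$ such that $e^{th}Ze^{-th}$ converges to a point of $O(Z)$ as $t\to\infty$.

Along this path $\log F$ is convex by Lemma 1. It is also bounded above, so it is nonincreasing. Therefore $F(Z)\ge\inf_{O(Z)}F$. With the continuity of $F$, this gives $Q_s(\psi)=\inf_{O(|\psi\rangle\langle\psi|)}F$.

Now let unit vectors $\psi_k$ converge to $\psi$. Choose $Z_k$ in the orbit of $|\psi_k\rangle\langle\psi_k|$ with $F(Z_k)\le Q_s(\psi_k)+1/k$. This sequence is bounded. Each limit point $Z$ has the same invariants as $|\psi\rangle\langle\psi|$, so $F(Z)\ge Q_s(\psi)$. Hence $\liminf_kQ_s(\psi_k)\ge Q_s(\psi)$. ∎
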